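\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
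\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Sharp conditions for the edge spectrum of $\Z_2$-insulators]{Sharp geometric conditions for the edge spectrum of $\Z_2$-insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drouot, Shapiro and Zhu proved that an interface between time-reversal-invariant insulators with different $\Z_2$-indices has spectrum throughout the bulk gap if both sides contain arbitrarily large balls, and absolutely continuous spectrum if both sides contain parabolic regions. We show that absolutely continuous spectrum, of multiplicity at least two, appears as soon as each side contains a channel, of any shape, whose width grows faster than $\log|x|$. This holds even when the bulk systems only have a mobility gap. For horn-shaped regions the logarithm is the exact threshold: every thinner horn carries an interface system whose edge spectrum is purely singular. We also extend the large-ball theorem to mobility gaps. Finally, we find the rate at which a spectral gap fills: it is $1/R$ for balls of radius $R$, and exponential in $R$ for channels of width $R$.
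\end{abstract}

\maketitle

\section{Introduction}

When two insulators in different topological phases are put in contact, their interface is expected to conduct. In spectral terms, the bulk gap should fill with spectrum, and this spectrum should have an absolutely continuous component. Both effects require each phase to occupy enough room. This paper asks how much, for two-dimensional insulators with fermionic time-reversal symmetry, whose phases are labelled by the Fu--Kane--Mele $\Z_2$-index.

Drouot, Shapiro and Zhu \cite{DSZ25} proved that the gap fills when both phases occupy regions containing arbitrarily large balls; see \cite{LT22,DZ23} for Hall insulators. Absolutely continuous spectrum was obtained for half-planes in \cite{BW22,BC24}. For curved interfaces it was obtained when both sides contain a parabolic region, first for Hall insulators \cite{DSZ24} and recently for $\Z_2$-insulators \cite{DSZ26}. These works assume a spectral gap in the bulk. In a mobility gap, the half-plane bulk-edge correspondence is proved in \cite{EGS05,BSS23}, and Becker and Yang \cite{BY26} have established absolutely continuous edge spectrum for Hall insulators on a half-plane.

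We replace parabolic regions by arbitrary channels that widen faster than logarithmically, and we allow mobility gaps at the same time. We then show that the logarithm cannot be improved. In particular, arbitrarily large balls do not force any absolutely continuous spectrum, which answers a question of \cite[\S1.6.1]{DSZ24}. We also give quantitative and mobility-gap versions of the theorem of \cite{DSZ25}, with matching examples.

\subsection{Insulators and their index}
We work on $\ell^2(\Z^2,\C^q)$ and fix an anti-unitary $\Theta$ with $\Theta^2=-1$ that commutes with the position operators. Operators commuting with $\Theta$ are called \emph{$\Theta$-invariant}. A selfadjoint operator $H$ is \emph{local} if, for some $\nu>0$,
\begin{equation}\label{eq:local}
|H(x,y)|\le \nu^{-1}e^{-2\nu|x-y|},\qquad x,y\in\Z^2 .
\end{equation}
For a bounded open interval $G$, let $\BB(G)$ be the set of Borel functions $f:\R\to\C$ with $|f|\le1$ that are constant on each component of $\R\setminus G$. We use the deterministic notion of localization of \cite{EGS05}.

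\begin{definition}\label{def:mob}
$G$ is a \emph{mobility gap} of a local operator $H$ if the eigenvalues of $H$ in $G$ have finite multiplicity and, for some $C,p,\mu>0$,
\begin{equation}\label{eq:mob}
|f(H)(x,y)|\le C\lr{x}^pe^{-\mu|x-y|},\qquad f\in\BB(G),\quad x,y\in\Z^2 .
\end{equation}
\end{definition}

A spectral gap is a mobility gap by the Combes--Thomas estimate, and the spectrum in a mobility gap is pure point by the RAGE theorem; see \cite{AW15} for both results.

\begin{definition}[\cite{SB15}]
Let $L(x)=(x_1+ix_2)/|x|$, with $L(0)=1$. For a $\Theta$-invariant orthogonal projection $P$ such that $PLP+P^\perp$ is Fredholm, set
\[
\II(P)=\dim\ker(PLP+P^\perp)\mod 2 .
\]
The \emph{$\Z_2$-index} of a $\Theta$-invariant $H$ at energy $E$ is $\II(H,E)=\II(\1_{(-\infty,E)}(H))$.
\end{definition}

The index is defined and constant on every mobility gap \cite{BSS23}. Both facts will also come out of our proofs.

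\subsection{Interface systems and main results}
Let $\Omega_+=\Omega\subset\R^2$ and $\Omega_-=\R^2\setminus\Omega$ be nonempty. The following is the model of \cite{DSZ25}, with the assumptions on gaps and on $\Omega$ left out.

\begin{definition}
An \emph{interface system on $\Omega$} consists of $\Theta$-invariant selfadjoint operators $H,H_+,H_-$ that, for some $\nu>0$, satisfy \eqref{eq:local} and
\begin{equation}\label{eq:edge}
\big|\big(H-\1_{\Omega_+}H_+\1_{\Omega_+}-\1_{\Omega_-}H_-\1_{\Omega_-}\big)(x,y)\big|\le\nu^{-1}e^{-\nu\dist(x,\p\Omega)} .
\end{equation}
\end{definition}

Our geometric conditions compare the depth of a point in $\Omega_\pm$ with a logarithm:
\[
d_\pm(x)=\dist(x,\Omega_\mp),\qquad \omega(x)=\log(e+|x|).
\]
A \emph{ray} is a self-avoiding nearest-neighbor path in $\Z^2$ indexed by $\{0,1,2,\dots\}$; it may bend and spiral freely. We write $n_\ac(H,E)$ for the multiplicity of the absolutely continuous spectrum of $H$ at $E$, which is defined for almost every $E$.

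\begin{thm}\label{thm:gap}
Consider an interface system on $\Omega$, and an open interval $G$, disjoint from $\Spec(H_+)\cup\Spec(H_-)$, on which the indices of $H_+$ and $H_-$ differ.
\begin{enumerate}
\item[(a)] If $\Omega_+$ and $\Omega_-$ each contain a ball of radius $R$, then every subinterval of $G$ of length $C/R$ meets $\Spec(H)$. Here $C$ depends only on $\nu$.
\end{enumerate}
Moreover, for each compact interval $G'\subset G$ there are $C,\kappa>0$, depending only on $\nu$ and $\dist(G',\R\setminus G)$, with the following properties.
\begin{enumerate}
\item[(b)] If there are rays $\gamma_\pm$ with $d_\pm\ge R$ at every vertex of $\gamma_\pm$, then
\[
\dist(E,\Spec_\ess(H))\le Ce^{-\kappa R},\qquad E\in G'.
\]
\item[(c)] If there are rays $\gamma_\pm$ with $\sum_{n} e^{-\kappa d_\pm(\gamma_\pm(n))}<\infty$, then $n_\ac(H,E)\ge2$ for almost every $E\in G'$.
\end{enumerate}
\end{thm}

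\begin{thm}\label{thm:mob}
Consider an interface system on $\Omega$, and a common mobility gap $G$ of $H_+$ and $H_-$. Assume that $\II(H_+,E_+)\neq\II(H_-,E_-)$ for some $E_\pm\in G$.
\begin{enumerate}
\item[(a)] If $d_+/\omega$ and $d_-/\omega$ are unbounded, then no subinterval of $G$ is a mobility gap of $H$. In particular $G\subset\Spec(H)$.
\item[(b)] If there are rays $\gamma_\pm$ along which $d_\pm/\omega\to\infty$, then $n_\ac(H,E)\ge2$ for almost every $E\in G$. In particular $G\subset\Spec_\ac(H)$.
\end{enumerate}
\end{thm}

Letting $R\to\infty$ in Theorem \ref{thm:gap}(a) gives \cite[Theorem 1]{DSZ25}. A parabolic region contains a ray whose depth grows like a power of $|x|$, so Theorem \ref{thm:mob}(b) contains the result of \cite{DSZ26} on absolutely continuous spectrum. It also addresses, for curved $\Z_2$-interfaces, the mobility-gap question of \cite[\S1.6.2]{DSZ24}. It does not contain the half-plane theorem of \cite{BY26}, which concerns the Hall index, allows superpolynomial decay in \eqref{eq:mob}, and covers continuum operators. The scale $1/R$ in Theorem \ref{thm:gap}(a) is familiar from the spectral localizer \cite{LS20,CS25}, a tool that Stoiber \cite{St24} used to obtain interface-delocalization results related to Theorem \ref{thm:mob}(a).

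The rates above are of the correct order. For a nondecreasing $w:[0,\infty)\to[1,\infty)$, define the \emph{horn}
\[
\Omega_w=\{x\in\R^2:\ x_1\ge0,\ |x_2|\le w(x_1)\}.
\]

\begin{thm}\label{thm:sharp}
There are translation-invariant, nearest-neighbor, $\Theta$-invariant Hamiltonians $H_\pm$, with different indices in the common spectral gap $G=(-\frac14,\frac14)$, that admit the following interface systems. In (a) and (b), $R\ge1$ is any integer and $\nu,c>0$ are absolute constants.
\begin{enumerate}
\item[(a)] On $[-R,R]^2$: a system such that $\Spec(H)$ misses a subinterval of $G$ of length $c/R$.
\item[(b)] On $\R\times[-R,R]$: a system with $\dist(0,\Spec(H))\ge\frac12e^{-2R}$.
\item[(c)] On any horn with $\liminf_{t\to\infty}w(t)/\log t<\infty$: a system such that the spectral measures of $H$ in $G$ are carried by a set of Hausdorff dimension zero.
\item[(d)] On a set with $\limsup_{|x|\to\infty}d_\pm(x)/\omega(x)\ge1$: a system such that $G$ is a mobility gap of $H$.
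\end{enumerate}
\end{thm}

For a horn, $d_+(n,0)\ge\min(n/2,w(n/2))$ and $d_-(-n,0)=n$ for $n\ge0$. Theorems \ref{thm:mob}(b) and \ref{thm:sharp}(c) therefore give:

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item[(i)] $w(t)/\log t\to\infty$ as $t\to\infty$.
\item[(ii)] For every interface system on $\Omega_w$, $\Spec_\ac(H)$ contains each common spectral gap of $H_\pm$ in which their indices differ.
\item[(iii)] The same holds for each common mobility gap in which their indices differ.
\end{enumerate}
\end{corollary}

For example, if $w(t)=\log(e+t)$, then both sides contain arbitrarily large balls. The operator of Theorem \ref{thm:sharp}(c) then has spectrum throughout $G$, and this spectrum is purely singular. We do not claim a necessary and sufficient condition for general sets $\Omega$.

\subsection{Strategy}
Join the two rays into a curve $\gamma$ that cuts the plane in two, and let $s=\pm1$ on the two sides. We study
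\begin{equation}\label{eq:D}
D_\eta=H-E+i\eta s,\qquad \eta>0,
\end{equation}
which damps waves on one side of $\gamma$ and amplifies them on the other. Its imaginary part makes it locally invertible far from $\gamma$, and the bulk gaps make it locally invertible along the rays. Hence it is Fredholm, and we show in \S\ref{sec:index} that its kernel has odd dimension when the bulk indices differ. This is converted into spectral information in \S\ref{sec:spec} through the identity
\[
D_\eta^*D_\eta=(H-E)^2+\eta^2+i\eta[H,s].
\]
The wider the channels are, the smaller $\eta$ can be taken. Under a summability condition, the limit $\eta\to0$ forces a nonzero spectral density at almost every $E$.

For a mobility gap, we push the localized bulk states out of $G$, but only inside the channels. This opens a spectral gap along the rays and creates no new absolutely continuous spectrum. The modified operator has hopping range of order $\omega(x)$. We therefore develop the index theory for a metric in which this range is bounded.

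The earlier proofs \cite{BW22,BC24,DSZ24,DSZ26,BY26} pass instead through a unitary function of $H$ and the criterion of \cite{ABJ20} or its $\Z_2$-analogue. Several of our ingredients do have precedents. Computing the index in a large ball is the idea of \cite{DZ23,DSZ25}. Non-selfadjoint combinations of position and energy are used to define indices in \cite{Lo15}, and the link between commutators and absolute continuity goes back to Putnam \cite{Pu67}. Time averages of cutoffs appear in \cite{EGS05}, and localized states are modified according to their position in \cite{BSS23,BY26}. Theorem \ref{thm:sharp}(c) uses sparse barriers in the spirit of Simon and Spencer \cite{SS89}.

\subsection{Notation}
\begin{itemize}
\item $\lr{x}=(1+|x|^2)^{1/2}$ and $[t]=\min(1,\max(0,t))$. We identify $\R^2$ with $\C$, a lattice path with its polygonal line, and a function with the operator of multiplication by it.
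\item $\|\cdot\|_\ess$ is the essential norm. The value of $C$ may change from line to line.
\item For an orthogonal projection $P$, we write $P^\perp=1-P$ and $T_P(u)=PuP+P^\perp$.
\item $F$ is \emph{$\Theta$-odd} if $\Theta F\Theta^{-1}=F^*$. In that case $\ker F^*=\Theta\ker F$. If $F$ is also Fredholm, we set $\ind_2F=\dim\ker F\bmod2$.
\end{itemize}

\section{Locality estimates}\label{sec:loc}

For nonempty $S\subset\R^2$, let $\AAA(S)$ be the space of bounded operators $A$ such that
\begin{equation}\label{eq:AS}
|A(x,y)|\le C\lr{x}^pe^{-\mu|x-y|-\mu\dist(x,S)}
\end{equation}
for some $C,\mu>0$ and $p\ge0$. By the triangle inequality, $\AAA=\AAA(\R^2)$ is a $*$-algebra and $\AAA(S)$ is a $*$-ideal in it, containing $\1_S$. The constants of a product depend only on those of the factors, and the value $p=0$ is preserved. By taking geometric means, an element of $\AAA(S)\cap\AAA(S')$ satisfies \eqref{eq:AS} with $\dist(x,S)+\dist(x,S')$ in place of $\dist(x,S)$.

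We say that $S$ and $S'$ are \emph{far apart} if $(\dist(x,S)+\dist(x,S'))/\omega(x)\to\infty$ as $|x|\to\infty$. The elements of $\AAA(S)\cap\AAA(S')$ are then \emph{negligible}: their kernels are $O(\lr{x}^{-N}\lr{y}^{-N})$ for every $N$. Negligible operators are trace class.

For an interface system, \eqref{eq:local} and \eqref{eq:edge} bound $|(H-H_\pm)(x,y)|$ both by $2\nu^{-1}e^{-\nu d_\pm(x)}$ and by $2\nu^{-1}e^{-2\nu|x-y|}$. Hence
\begin{equation}\label{eq:diff}
|(H-H_\pm)(x,y)|\le2\nu^{-1}e^{-\nu|x-y|-\nu d_\pm(x)/2},\qquad\text{so}\qquad H-H_\pm\in\AAA(\Omega_\mp).
\end{equation}

Let $\rho$ be the distance on $\R^2$ with length element $|dx|/\ell(x)$, where either $\ell=1$ (the Euclidean metric) or $\ell=\omega$ (the \emph{logarithmic metric}). In both cases,
\begin{equation}\label{eq:rho}
\rho(x,y)\le C\frac{|x-y|}{\ell(x)},\qquad\qquad \rho(x,y)\le r\ \Longrightarrow\ |x-y|\le C_r\,\ell(x).
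\end{equation}
To see the first bound for $\ell=\omega$, we may assume $|x|\ge4$. Outside the disk $|z|<|x|^{1/2}$ we have $\omega(z)\ge\omega(x)/2$. The segment $[x,y]$ meets this disk only if $|x-y|\ge|x|/2$, and then in a length at most $2|x|^{1/2}\le C|x-y|/\omega(x)$. The second bound follows from $\rho(x,y)\ge|x-y|/\log(e+|x|+|x-y|)$.

We write $\Lip f=\|\ell\,\nabla f\|_\infty$ for the Lipschitz constant with respect to $\rho$. The cutoff
\[
m_{S,r}(x)=\big[2-\rho(x,S)/r\big]
\]
equals $1$ within distance $r$ of $S$, vanishes beyond distance $2r$, and has $\Lip m_{S,r}\le1/r$. We call an operator $A$ \emph{$\Lambda$-regular} if $\|[A,f]\|\le\Lambda\Lip f$ for all bounded Lipschitz $f:\R^2\to\C$.

\begin{lemma}\label{lem:reg}
Every $A\in\AAA$ is $\Lambda$-regular for the logarithmic metric, and also for the Euclidean metric if $p=0$. Here $\Lambda$ depends only on $q$, $\|A\|$ and the constants in \eqref{eq:AS}; when $p=0$, it depends only on the latter.
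\end{lemma}

\begin{proof}
If $p=0$, use Schur's test. In general, let $A_1$ be the part of the kernel where $|x-y|>k\omega(x)$, with $k=2(p+2)/\mu$. Then $|A_1(x,y)|\le C\lr{x}^{-2}e^{-\mu|x-y|/2}$. Since $\rho(x,y)\le|x-y|$, the Hilbert--Schmidt norms of $A_1$ and $[A_1,f]$ are at most $C$ and $C\Lip f$.

By \eqref{eq:rho}, the kernel of the bounded operator $A_0=A-A_1$ vanishes when $\rho(x,y)>Ck$. After scaling, it suffices to bound $[A_0,f]$ for real $f$ such that $|f(x)-f(y)|\le1$ whenever $A_0(x,y)\ne0$. Let $e_j$ be the indicator function of $\{\lfloor f\rfloor=j\}$. Then
\[
[A_0,\lfloor f\rfloor]=\sum_je_jA_0e_{j+1}-\sum_je_{j+1}A_0e_j ,
\]
and each sum has norm at most $\|A_0\|$. As $|f-\lfloor f\rfloor|\le1$, we get $\|[A_0,f]\|\le4\|A_0\|$.
\end{proof}

We also recall a standard estimate. Let $A,B$ be bounded and selfadjoint, and let $\Pi_A,\Pi_B$ be their spectral projections for subsets of $[b,\infty)$ and $(-\infty,a]$, where $a<b$. Integrating the derivative of $e^{-t(A-a)}\Pi_AXe^{t(B-a)}\Pi_BY$ over $t\ge0$ gives, for bounded $X,Y$,
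\begin{equation}\label{eq:syl}
\|\Pi_AX\Pi_BY\|\le\frac1{b-a}\,\sup_{t\ge0}\big\|(AX-XB)e^{t(B-a)}\Pi_BY\big\| .
\end{equation}
Changing the signs of $A$ and $B$ covers the opposite ordering.

\section{Local determinacy and the index of a cut}\label{sec:index}

In this section $\rho$ is either of the two metrics, and all projections are orthogonal and $\Theta$-invariant. Thus $T_P(u)$ is $\Theta$-odd for every bounded function $u$. We use one fact from index theory \cite{AS69,SB15}: \emph{$\ind_2$ is constant along norm-continuous paths of $\Theta$-odd Fredholm operators}. In particular, $\Theta$-odd compact perturbations do not change it.

\begin{lemma}\label{lem:comp}
There is an absolute constant $\epsi_0>0$ with the following property. Let $P,P'$ be projections, $0<\theta\le1$, and $u,u',m$ functions such that $|u|,|u'|\le2$, $0\le m\le1$, and $m$ has bounded support. Assume that $|u|^2+m^2\ge\theta^2$, that $|u'|^2+m^2\ge\theta^2$, and that
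\[
[P,u],\quad[P',u'],\quad[P,m],\quad[P',m],\quad(P-P')m,\quad(u-u')m
\]
have norm at most $\epsi_0\theta^2$. Then $T_P(u)$ and $T_{P'}(u')$ are Fredholm and have the same $\ind_2$.
\end{lemma}

\begin{proof}
Write $F=T_P(u)$, $F'=T_{P'}(u')$ and $\epsi=\epsi_0\theta^2$. Consider the $\Theta$-odd operator
\[
\mathbf M=\begin{pmatrix}F&m\\ m&-F'^*\end{pmatrix},\qquad
\mathbf M^*\mathbf M=\begin{pmatrix}F^*F+m^2&(mF-F'm)^*\\ mF-F'm&F'F'^*+m^2\end{pmatrix}.
\]
Up to errors of norm $O(\epsi)$, the upper left entry is $P(|u|^2+m^2)P+P^\perp(1+m^2)P^\perp\ge\theta^2$, and the lower right entry obeys the same bound. Moreover,
\[
mF-F'm=PmuP-P'mu'P'+(P'-P)m+O(\epsi)=O(\epsi).
\]
For small $\epsi_0$ we get $\mathbf M^*\mathbf M\ge\theta^2/2$. Being $\Theta$-odd, $\mathbf M$ is invertible. It is a finite-rank perturbation of $F\oplus(-F'^*)$, which is therefore Fredholm with $\ind_2F+\ind_2F'=0$.
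\end{proof}

\begin{lemma}\label{lem:deg}
Let $P$ be a $\Lambda$-regular projection. Then $\II(P)$ is defined. Let $0<\theta\le1$, and let $u:\R^2\to\C$ satisfy $|u|\le2$ and $9\Lambda\Lip u\le\epsi_0\theta^3$. If $|u|\ge\theta$ outside a bounded set and $u$ has winding number $\pm1$ on large circles, then $T_P(u)$ is Fredholm and $\ind_2T_P(u)=\II(P)$.
\end{lemma}

\begin{proof}
Since $T_P(\bar u)=T_P(u)^*$, we may assume that the winding number is $1$. Set $\delta=\epsi_0\theta^2/(9\Lambda)$. Outside a large disk we have $\ell|\nabla L|\le\delta$ and $u=|u|Le^{i\vartheta}$, with $\vartheta$ real and $\ell|\nabla\vartheta|\le2\delta$. Choose $\chi,m:\R^2\to[0,1]$ with Lipschitz constants at most $\delta$, such that $\chi=0$ on this disk, $m$ has bounded support, and $m=1$ wherever $\chi\ne1$. The functions
\[
u_t=\chi\cdot(1-t+t|u|)\,Le^{it\vartheta},\qquad 0\le t\le1,
\]
satisfy $|u_t|\le2$, $\Lip u_t\le9\delta$ and $|u_t|^2+m^2\ge\theta^2$. The map $t\mapsto u_tm$ is norm-continuous, although $t\mapsto u_t$ need not be. By Lemma \ref{lem:comp}, $T_P(u_t)$ is Fredholm and its index is locally constant in $t$, hence constant. Finally, $u_0-L$ and $u_1-u$ have bounded support. The argument for $t=0$ does not involve $u$, and shows that $T_P(L)$ is Fredholm.
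\end{proof}

We obtain a quantitative form of \cite[Proposition 1]{DSZ25}.

\begin{proposition}\label{prop:loc}
There is an absolute constant $\epsi_*>0$ such that the following holds for $\Lambda$-regular projections $P,P'$. If $\|(P-P')m_{a,r}\|\le\epsi_*$ for some $a\in\R^2$ and $r\ge\Lambda/\epsi_*$, then $\II(P)=\II(P')$.
\end{proposition}

\begin{proof}
Let $u(x)=[\rho(x,a)/r]\,L(x-a)$. Then $|u|^2+m_{a,r}^2\ge1$, and by \eqref{eq:rho},
\[
\ell(x)|\nabla u(x)|\le\frac1r+\frac{\rho(x,a)\ell(x)}{r|x-a|}\le\frac Cr .
\]
For small $\epsi_*$, Lemmas \ref{lem:comp} and \ref{lem:deg} give $\II(P)=\ind_2T_P(u)=\ind_2T_{P'}(u)=\II(P')$.
\end{proof}

A \emph{cut} is a bi-infinite self-avoiding lattice path $\gamma$, written as two disjoint rays $\gamma_\pm$ joined by a finite path. Any two disjoint rays give a cut: connect them by a shortest lattice path, and discard the initial segments before the junctions. By the Jordan curve theorem, $\R^2\setminus\gamma$ has one component on the right of $\gamma$ and one on the left. Let $s=-1$ on the right component and $s=1$ elsewhere, and define $D_\eta$ by \eqref{eq:D}. This operator is $\Theta$-odd.

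\begin{proposition}\label{prop:cut}
For $\Lambda\ge1$ and $0<\eta\le\frac12$, there is $r_0(\Lambda,\eta)$ with the following property. Let $H,H_\pm$ be bounded, selfadjoint and $\Theta$-invariant, with $\dist(E,\Spec(H_\pm))\ge2\eta$. Assume that $H$, $H_\pm$ and $P_\pm=\1_{(-\infty,E)}(H_\pm)$ are $\Lambda$-regular. Let $\gamma$ be a cut such that, for some $r\ge r_0$,
\begin{equation}\label{eq:cut}
\rho(\gamma_+,\gamma_-)\ge5r,\qquad\|m_{\gamma_\pm,r}(H-H_\pm)\|\le1/r .
\end{equation}
Then $D_\eta$ is Fredholm and $\ind_2D_\eta=\II(P_+)+\II(P_-)$.
\end{proposition}

\begin{proof}
\textit{Step 1.} We may assume $E=0$. Choose $\varphi:\R^2\to[-1,1]$ with $\Lip\varphi\le2/r$ and $\varphi=\pm1$ within distance $2r$ of $\gamma_\pm$. Let
\[
\sigma=s\cdot[2\rho(\cdot,\gamma)/r],\qquad u_\pm=\mp\varphi+i\eta\sigma ,
\]
so that $\Lip\sigma\le2/r$. On two copies of the Hilbert space, let $U$ be the real rotation that mixes the copies by the angle $\pi(1-\varphi(x))/4$. It commutes with $\Theta$ and with functions of $x$. Define the $\Theta$-odd operators
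\begin{gather*}
F_0=U^*(H\oplus1)U+i\eta s,\qquad F_1=\bigoplus_\pm\big(P_\pm u_\pm P_\pm+P_\pm^\perp(1+i\eta\sigma)P_\pm^\perp\big),\\
F_t=(1-t)F_0+tF_1,\qquad 0\le t\le 1 .
\end{gather*}
Then $F_t=A_t+i\eta s_t+O(\Lambda/r)$, where $s_t=(1-t)s+t\sigma$ and
\[
A_t=(1-t)U^*(H\oplus1)U+t\big((P_+^\perp-P_+\varphi P_+)\oplus(P_-^\perp+P_-\varphi P_-)\big).
\]
The operator $A_t$ is selfadjoint and $3\Lambda$-regular.

\textit{Step 2.} We show that $F_t$ is Fredholm when $r$ is large. We claim that
\begin{equation}\label{eq:patch}
\eta\|\chi\psi\|\le\|F_t\psi\|+C\Lambda r^{-1}\|\psi\|
\end{equation}
for each of the four cutoffs $\chi=m_{\gamma_\pm,r}$ and $\chi=\1_{\{s=\pm1\}}(1-m_{\gamma,r/2})$. All four have $\Lip\chi\le2/r$.

For the last two, $s_t=\pm1$ on the support of $\chi$. Hence $\chi F_t=(A_t\pm i\eta)\chi+O(\Lambda/r)$, and \eqref{eq:patch} follows. For the first two, set $B_\pm=(1-t)H_\pm+t(1-2P_\pm)$, and note that $|B_\pm|\ge2\eta$. The rotation angle is $0$ on the support of $m_{\gamma_+,r}$ and $\pi/2$ on that of $m_{\gamma_-,r}$. So \eqref{eq:cut} gives
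\[
\chi F_t=(B+i\eta s_t)\chi+O(\Lambda/r),
\]
with $B=B_+\oplus1$ and $B=1\oplus B_-$ respectively. As $|B|\ge2\eta$ and $|s_t|\le1$, we get \eqref{eq:patch} again.

The four cutoffs add up to at least $1$ outside a bounded set $S$. Summing \eqref{eq:patch} and taking $r\ge8C\Lambda/\eta$, we find
\[
\|\psi\|\le8\eta^{-1}\|F_t\psi\|+2\|\1_S\psi\| .
\]
Thus $F_t$ has closed range and finite-dimensional kernel. Being $\Theta$-odd, it is Fredholm.

\textit{Step 3.} We have $F_0=U^*(D_\eta\oplus(1+i\eta s))U$. The operator $1+i\eta s$ is invertible, and so is $P_\pm^\perp(1+i\eta\sigma)P_\pm^\perp$ on $\ran P_\pm^\perp$. Therefore $D_\eta$ is Fredholm and
\[
\ind_2D_\eta=\ind_2F_0=\ind_2F_1=\ind_2T_{P_+}(u_+)+\ind_2T_{P_-}(u_-).
\]
We have $|u_\pm|\le2$ and $\Lip u_\pm\le4/r$. Outside a bounded set, $|\varphi|=1$ or $|\sigma|=1$, so $|u_\pm|\ge\eta$. By Lemma \ref{lem:deg}, it remains to check that $u_-$, and hence $u_+=-\overline{u_-}$, has winding number $\pm1$.

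Take a large circle that is transverse to $\gamma$ and avoids its vertices. On this circle, $u_-$ is real and positive exactly at the points of $\gamma_+$, and its imaginary part changes sign at each of them. Since $\{s=-1\}$ always lies on the same side of $\gamma$, the sign changes in one direction where $\gamma_+$ leaves the disk, and in the other direction where it enters. The ray leaves once more than it enters, so the winding number is $\pm1$.
\end{proof}

\section{From the index to the spectrum}\label{sec:spec}

Let $H$ be bounded, selfadjoint and $\Theta$-invariant, and let $s$ take values in $\{\pm1\}$. Given $E\in\R$ and a bounded operator $Q$, which will be an approximate inverse of $H-E$ in the bulk, set
\begin{gather*}
J=i[H,s],\qquad K=1-(H-E)Q,\\
\RR_\eta=\big((H-E)^2+\eta^2\big)^{-1/2},\qquad M_\eta=\eta\,\RR_\eta J\RR_\eta .
\end{gather*}
The operator $M_\eta$ is selfadjoint, and a direct computation gives
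\begin{equation}\label{eq:DD}
\RR_\eta D_\eta^*D_\eta\RR_\eta=1+M_\eta,\qquad \RR_\eta D_\eta D_\eta^*\RR_\eta=1-M_\eta .
\end{equation}
We have $\RR_\eta=X+\RR_\eta K$, where $X=\RR_\eta(H-E)Q$ satisfies $\|X\|\le\|Q\|$. Using this identity and its adjoint,
\begin{equation}\label{eq:M}
M_\eta=\eta XJX^*+\eta\RR_\eta KJX^*+\eta XJK^*\RR_\eta+\eta\RR_\eta KJK^*\RR_\eta .
\end{equation}

\begin{lemma}\label{lem:fred}
There is $\eta_1\in(0,\frac12]$, depending only on upper bounds for $\|H-E\|$ and $\|Q\|$, such that $D_\eta$ is Fredholm whenever $0<\eta\le\eta_1$ and $\|KJ\|_\ess\le\eta_1\eta$.
\end{lemma}

\begin{proof}
Since $\|\RR_\eta\|\le1/\eta$ and $\|J\|\le2\|H-E\|$, \eqref{eq:M} gives $\|M_\eta\|_\ess\le C(\eta+\eta^{-1}\|KJ\|_\ess)\le2C\eta_1$. If this is less than $1$, then $D_\eta^*D_\eta$ and $D_\eta D_\eta^*$ are Fredholm by \eqref{eq:DD}.
\end{proof}

\begin{proposition}\label{prop:ac}
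Let $Z$ be a selfadjoint Hilbert--Schmidt operator. For almost every $E\in\R$, the following holds. Suppose that, for some choice of $s$ and $Q$,
\begin{enumerate}
\item[(i)] $KJ$ is compact, and $KJK^*=ZYZ$ with $Y$ bounded;
\item[(ii)] $\ker D_\eta\ne0$ for all small $\eta>0$.
\end{enumerate}
Then $n_\ac(H,E)\ge2$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $Z_\eta=\eta^{1/2}\RR_\eta Z$, so that $Z_\eta^*Z_\eta=Z\operatorname{Im}(H-E-i\eta)^{-1}Z$. For almost every $E$, this operator converges in norm as $\eta\to0$, and the limit $\Gamma$ has rank at most $n_\ac(H,E)$. This is classical \cite[\S6.1]{Ya92}, and we recall the reason.

Represent the absolutely continuous part of $H$ as multiplication by $E$ on $\int^\oplus\C^{n_\ac(H,E)}dE$. For an orthonormal basis $(e_j)$, let $v_j(E)$ represent the absolutely continuous component of $Ze_j$. By Fatou's theorem on Poisson integrals of finite measures, for almost every $E$ the matrix entries of $Z_\eta^*Z_\eta$ converge to $\pi\lr{v_j(E),v_k(E)}$, and its trace converges to $\pi\sum_j|v_j(E)|^2<\infty$. For positive operators, these two facts imply convergence in trace norm. The limit is a Gram matrix of vectors in $\C^{n_\ac(H,E)}$.

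\textit{Step 2.} Fix such an $E$ that is not an eigenvalue of $H$, and assume (i) and (ii). Then $\eta\RR_\eta\to0$ strongly, so $\|\eta\RR_\eta KJ\|\to0$. By \eqref{eq:M},
\[
\|M_\eta-Z_\eta YZ_\eta^*\|\to0 .
\]
Let $\Pi$ be the projection onto $(\ker\Gamma)^\perp$. Then $Z_\eta$ stays bounded and $\|Z_\eta\Pi^\perp\|\to0$. Hence $\|M_\eta-Z_\eta\Pi YZ_\eta^*\|\to0$.

On the other hand, $\ker D_\eta$ and $\ker D_\eta^*=\Theta\ker D_\eta$ are nonzero. By \eqref{eq:DD}, both $1$ and $-1$ are eigenvalues of $M_\eta$. So $M_\eta$ is isometric on a two-dimensional subspace, and its distance to any operator of rank at most one is at least $1$. Therefore $\Pi$ has rank at least two.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

\begin{proof}[Proof of (a)]
We use the Euclidean metric, and constants depend only on $\nu$. Suppose that $(E-\delta,E+\delta)\subset G$ misses $\Spec(H)$. Let $P,P_\pm$ be the spectral projections of $H,H_\pm$ below $E$. For bounded $X$ we have $PX-XP_\pm=PXP_\pm^\perp-P^\perp XP_\pm$, so \eqref{eq:syl} gives
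\[
\|PX-XP_\pm\|\le\delta^{-1}\|HX-XH_\pm\| .
\]
The same argument for the pairs $(H,H)$ and $(H_\pm,H_\pm)$ shows, with Lemma \ref{lem:reg}, that $P$ and $P_\pm$ are $C/\delta$-regular.

Let $a$ be the center of a ball of radius $R$ in $\Omega_\pm$, and $m=m_{a,R/4}$. On the support of $m$ we have $d_\pm\ge R/2$. By \eqref{eq:diff},
\[
\|Hm-mH_\pm\|\le\|[H,m]\|+\|m(H-H_\pm)\|\le C/R+Ce^{-\nu R/4}\le C/R .
\]
Thus $\|(P-P_\pm)m\|\le\|Pm-mP_\pm\|+\|[P_\pm,m]\|\le C/(\delta R)$. If $\delta R$ exceeds a large constant, Proposition \ref{prop:loc} gives $\II(P_+)=\II(P)=\II(P_-)$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
We keep the Euclidean metric. Constants now depend only on $\nu$ and $g=\dist(G',\R\setminus G)$. Both indices vanish when $|E|>\max\|H_\pm\|$, so $G\subset[-C,C]$.

\textit{Step 1.} For $E\in G'$, take
\begin{equation}\label{eq:Q}
Q=\sum_\pm(H_\pm-E)^{-1}\1_{\Omega_\pm},\qquad\text{so that}\qquad K=-\sum_\pm(H-H_\pm)(H_\pm-E)^{-1}\1_{\Omega_\pm}.
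\end{equation}
By the Combes--Thomas estimate \cite[\S10.3]{AW15}, the kernels of $(H_\pm-E)^{-1}$ and $P_\pm$ are bounded by $Ce^{-\mu|x-y|}$. By \eqref{eq:diff}, $K\in\AAA(\Omega_+)\cap\AAA(\Omega_-)$. For any cut $\gamma$ we have $J\in\AAA(\gamma)$, because $s(x)\ne s(y)$ implies $|x-y|\ge\dist(x,\gamma)$. All these bounds have $p=0$. So, with constants independent of $\gamma$,
\begin{equation}\label{eq:KJ}
|KJ(x,y)|+|KJK^*(x,y)|\le Ce^{-\mu|x-y|-\mu\Psi(x)},\qquad\Psi=\dist(\cdot,\p\Omega)+\dist(\cdot,\gamma).
\end{equation}
Here we used $d_++d_-=\dist(\cdot,\p\Omega)$. We set $\kappa=\mu/4$. If $x\in\Z^2$ and $y$ is a vertex of $\gamma$ closest to $x$, then
\begin{equation}\label{eq:Psi}
\Psi(x)\ge\max\big(|x-y|,\ \dist(y,\p\Omega)\big).
\end{equation}

\textit{Step 2.} Let $\eta_0=\min(\eta_1,g/2)$, with $\eta_1$ from Lemma \ref{lem:fred}. Assume that $d_\pm\ge R\ge2$ at the vertices of $\gamma_\pm$. The rays are then disjoint, and we join them into a cut. With $r=R/8$, we have $\rho(\gamma_+,\gamma_-)\ge R-\frac12\ge5r$, and $d_\pm\ge R/2$ on the support of $m_{\gamma_\pm,r}$. By \eqref{eq:diff}, there is a constant $R_0$ such that Proposition \ref{prop:cut} applies with $\eta=\eta_0$ whenever $R\ge R_0$. It gives
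\begin{equation}\label{eq:one}
\ind_2D_{\eta_0}=1 .
\end{equation}

\textit{Step 3.} We prove (b). Since $|E|+\|H\|\le C$, we may assume that $R$ is large. By \eqref{eq:Psi}, $\Psi\ge R$ at all but finitely many sites, so $\|KJ\|_\ess\le Ce^{-\mu R}$. Set $\eta=Ce^{-\mu R}/\eta_1\le\eta_0$. By Lemma \ref{lem:fred}, $D_{\eta'}$ is Fredholm for $\eta\le\eta'\le\eta_0$. Hence $\ind_2D_\eta=1$.

Suppose that $I=[E-\eta,E+\eta]$ misses $\Spec_\ess(H)$. Then $H'=H+3\eta\1_I(H)$ is a $\Theta$-invariant finite-rank perturbation of $H$ with $\dist(E,\Spec(H'))>\eta$. So $H'-E+i\eta s$ is invertible, which contradicts $\ind_2D_\eta=1$.

\textit{Step 4.} We prove (c). The assumption implies $d_\pm\to\infty$ along $\gamma_\pm$. After discarding initial segments, Step 2 applies and \eqref{eq:one} holds for all $E\in G'$. Let $Z=e^{-\kappa\Psi}$. By \eqref{eq:Psi},
\[
\sum_{x\in\Z^2}Z(x)^2\le\sum_{y\in\gamma\cap\Z^2}e^{-\kappa\dist(y,\p\Omega)}\sum_{x\in\Z^2}e^{-\kappa|x-y|}<\infty .
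\]
So $Z$ is Hilbert--Schmidt, and so is $KJ$ by \eqref{eq:KJ}. As $\Psi$ is $2$-Lipschitz, the kernel of $Y=Z^{-1}KJK^*Z^{-1}$ is at most $Ce^{-\mu|x-y|/2}$, and $Y$ is bounded. By Lemma \ref{lem:fred} and \eqref{eq:one}, $\ind_2D_\eta=1$ for all $0<\eta\le\eta_0$. Since $Z$ does not depend on $E$, Proposition \ref{prop:ac} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:mob}}

In this section we use the logarithmic metric and write $G=(\alpha,\beta)$. We need Pearson's theorem \cite[Theorem XI.7]{RS79}: \emph{if $A,B$ are bounded and selfadjoint, $X$ is bounded, and $AX-XB$ is trace class, then $e^{itA}Xe^{-itB}$ converges strongly, as $t\to\infty$, on the absolutely continuous subspace of $B$.} The limit intertwines $B$ with $A$, so its range lies in the absolutely continuous subspace of $A$.

\begin{proof}[Proof of (b)]
\textit{Step 1.} We construct nested neighborhoods of the rays. We may assume $d_\pm\ge1$ on $\gamma_\pm$. Set
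\[
\Psi_\pm=\dist(\cdot,\gamma_\pm)+d_\pm>0,\qquad\tau_\pm=\dist(\cdot,\gamma_\pm)/\Psi_\pm\in[0,1].
\]
Then $\gamma_\pm=\{\tau_\pm=0\}$ and $\Omega_\mp\subset\{\tau_\pm=1\}$. Moreover $\Psi_\pm/\omega\to\infty$. Indeed, if $y\in\gamma_\pm$ is closest to $x$, then $\Psi_\pm(x)\ge\max(|x-y|,d_\pm(y))$, and one of $|x-y|$, $|y|$ is at least $|x|/2$.

For $0\le a\le1$, the function $(\tau_\pm-a)\Psi_\pm=(1-a)\dist(\cdot,\gamma_\pm)-ad_\pm$ is $1$-Lipschitz in the Euclidean sense. So the distances from $x$ to $\{\tau_\pm\le a\}$ and to $\{\tau_\pm\ge b\}$ add up to at least $(b-a)\Psi_\pm(x)$. Hence
\begin{equation}\label{eq:far}
\{\tau_\pm\le a\}\text{ and }\{\tau_\pm\ge b\}\text{ are far apart for }0\le a<b\le1 .
\end{equation}

\textit{Step 2.} We open a spectral gap along the rays. Let $\Pi_\pm=\1_G(H_\pm)$. Its range is spanned by eigenvectors of $H_\pm$. For nonempty $S\subset\R^2$, define
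\[
B_\pm(S)=\sum_{\lambda\in G}\1_{\{\lambda\}}(H_\pm)\,\1_S\,\1_{\{\lambda\}}(H_\pm)=\lim_{T\to\infty}\frac1T\int_0^Te^{itH_\pm}\Pi_\pm\1_S\Pi_\pm e^{-itH_\pm}\,dt .
\]
The limit is a weak limit, as one checks on eigenvectors. This operator is selfadjoint and commutes with $H_\pm$ and $\Theta$, and $B_\pm(S)+B_\pm(\R^2\setminus S)=\Pi_\pm$. By \eqref{eq:mob}, the integrand lies in $\AAA(S)$ uniformly in $t$. So $B_\pm(S)\in\AAA(S)$.

Let $f_\pm=(\beta-\alpha)(\1_{[E_\pm,\beta)}-\1_{(\alpha,E_\pm)})$, and define
\[
\tH_\pm=H_\pm+f_\pm(H_\pm),\qquad V_\pm=f_\pm(H_\pm)B_\pm(\{\tau_\pm\le\tfrac13\}),\qquad\tH=H+V_++V_- .
\]
These are selfadjoint, $\Theta$-invariant elements of $\AAA$. The operator $\tH_\pm$ has no spectrum in $G$, and its spectral projection below $G$ is $P_\pm=\1_{(-\infty,E_\pm)}(H_\pm)\in\AAA$. Since $V_\pm\in\AAA(\{\tau_\pm\le\frac13\})\subset\AAA(\Omega_\pm)$, we have
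\begin{equation}\label{eq:tdiff}
\tH-\tH_\pm=(H-H_\pm)+V_\mp-f_\pm(H_\pm)B_\pm(\{\tau_\pm>\tfrac13\})\in\AAA(\{\tau_\pm\ge\tfrac13\}).
\end{equation}

\textit{Step 3.} We show that $n_\ac(H,\cdot)\ge n_\ac(\tH,\cdot)$ almost everywhere. Let $X_\pm=B_\pm(\{\tau_\pm\le\frac23\})$. By \eqref{eq:diff} and \eqref{eq:far}, the following operators and their adjoints are negligible:
\[
(H-H_\pm)X_\pm,\qquad X_\pm V_\mp,\qquad(1-X_\pm)V_\pm=B_\pm(\{\tau_\pm>\tfrac23\})V_\pm .
\]
Let $X=1-X_+-X_-$. As $[H_\pm,X_\pm]=0$, it follows that
\[
HX-X\tH\qquad\text{and}\qquad(H_\pm+V_\pm)X_\pm-X_\pm\tH
\]
are trace class.

The operator $V_\pm$ preserves each eigenspace of $H_\pm$ in $G$, and these are finite-dimensional. So $\ran\Pi_\pm$ reduces $H_\pm+V_\pm$, which has pure point spectrum there. Let $\psi$ be absolutely continuous for $\tH$. By Pearson's theorem, $e^{it(H_\pm+V_\pm)}X_\pm e^{-it\tH}\psi$ converges to an absolutely continuous vector of $H_\pm+V_\pm$. This vector lies in $\ran\Pi_\pm$, so it is zero. Thus $X_\pm e^{-it\tH}\psi\to0$.

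By Pearson's theorem again, $\lim e^{itH}Xe^{-it\tH}\psi$ exists, and we have just shown that its norm is $\|\psi\|$. So the absolutely continuous part of $\tH$ is unitarily equivalent to a part of $H$, as claimed.

\textit{Step 4.} We show that $(\tH_\pm-E)^{-1}\in\AAA$ for $E\in G$. For $(\tH_\pm-E)^{-1}\Pi_\pm$ this follows from \eqref{eq:mob}. For the remaining part, take $b>\|H_\pm-E\|$ and write
\[
(\tH_\pm-E)^{-1}\Pi_\pm^\perp=b^{-2}(H_\pm-E)\sum_{n\ge0}A_n,\qquad A_n=\Pi_\pm^\perp\big(1-b^{-2}(H_\pm-E)^2\big)^n .
\]
We have $\|A_n\|\le a^n$ for some $a<1$. By \eqref{eq:local} and \eqref{eq:mob}, we also have $|A_n(x,y)|\le C^{n+1}\lr{x}^pe^{-\mu|x-y|}$ for some $\mu>0$. Take the geometric mean of these bounds with weights $1-\theta$ and $\theta$, where $\theta>0$ is so small that $a^{1-\theta}C^\theta<1$. The result is summable in $n$, and $\sum_nA_n\in\AAA$.

\textit{Step 5.} We apply \S\S\ref{sec:index}--\ref{sec:spec} to $\tH$ and $\tH_\pm$. Fix $E\in G$, and define $Q$ and $K$ by \eqref{eq:Q} with these operators. Let $\eta_0=\min(\eta_1,\frac12\dist(E,\R\setminus G))$. By Lemma \ref{lem:reg}, $\tH$, $\tH_\pm$ and $P_\pm$ are $\Lambda$-regular for some $\Lambda\ge1$. Fix $r=r_0(\Lambda,\eta_0)$.

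By \eqref{eq:rho}, $\rho(x,\gamma_\pm)\le5r$ implies $\dist(x,\gamma_\pm)\le C_r\omega(x)$. So $\tau_\pm(x)\to0$ as $x\to\infty$ through such points. Let $\gamma'_\pm$ be $\gamma_\pm$ with a long initial segment removed. As this segment grows, the $5r$-neighborhood of $\gamma_\pm'$ leaves every bounded set. It is therefore eventually contained in $\{\tau_\pm\le\frac14\}$, and misses $\gamma_\mp\subset\Omega_\mp$. Moreover $m_{\gamma'_\pm,r}\to0$ strongly, while $\1_{\{\tau_\pm\le1/4\}}(\tH-\tH_\pm)$ is compact by \eqref{eq:far} and \eqref{eq:tdiff}. So \eqref{eq:cut} holds for a cut formed from suitable $\gamma_\pm'$. Proposition \ref{prop:cut} gives $\ind_2D_{\eta_0}=1$, where now $D_\eta=\tH-E+i\eta s$.

The cut lies within bounded distance of $\gamma_+\cup\gamma_-$. Splitting the rows of $J=i[\tH,s]$ according to the nearer ray, we write $J=J_++J_-$ with $J_\pm\in\AAA(\gamma_\pm)$. By \eqref{eq:tdiff} and Step 4, the term of $K$ with sign $\pm$ lies in $\AAA(\{\tau_\pm\ge\frac13\})\cap\AAA(\Omega_\pm)$. The first of these sets is far apart from $\gamma_\pm$, and the second from $\gamma_\mp$. Hence $KJ$ and $KJK^*$ are negligible.

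By Lemma \ref{lem:fred}, $\ind_2D_\eta=1$ for all $0<\eta\le\eta_0$. So conditions (i) and (ii) of Proposition \ref{prop:ac} hold for every $E\in G$, with $Z=\lr{x}^{-2}$. We conclude that $n_\ac(\tH,E)\ge2$ for almost every $E\in G$, and Step 3 completes the proof.
\end{proof}

\begin{proof}[Proof of (a)]
\textit{Step 1.} The index of a local $\Theta$-invariant operator $H_0$ is constant on any mobility gap. Otherwise, part (b) with $H=H_\pm=H_0$ and $\Omega$ a half-plane would produce absolutely continuous spectrum in that mobility gap.

Suppose that a subinterval of $G$ is a mobility gap of $H$. It is also one for $H_\pm$, so we may assume that it is $G$. It suffices to find $E\in G$ with $\II(H,E)=\II(H_+,E)$. The same argument then applies to $H_-$, and constancy of the three indices gives a contradiction.

\textit{Step 2.} By Lemma \ref{lem:reg}, there is $\Lambda$ such that $H$, $f(H)$ and $f(H_+)$ are $\Lambda$-regular for all $f\in\BB(G)$. Choose $a_n$ with $d_+(a_n)/\omega(a_n)\to\infty$; necessarily $|a_n|\to\infty$. Fix $r\ge\Lambda/\epsi_*$, and let $m=m_{a_n,r}$ and $\delta=1/|a_n|$. By \eqref{eq:rho}, $m$ is supported in $|x-a_n|\le C_r\omega(a_n)$. The operators $(H-H_+)f(H_+)$ lie in $\AAA(\Omega_-)$ uniformly in $f\in\BB(G)$. Hence, as $n\to\infty$,
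\begin{equation}\label{eq:small}
\sup_{f\in\BB(G)}\|(H-H_+)f(H_+)m\|=o(\delta).
\end{equation}
Taking $f=1$ gives $\|Hm-mH_+\|\le\Lambda/r+o(1)$.

The measure $I\mapsto\Tr(m\1_I(H_+)m)$ has mass at most $C_r\omega(a_n)^2$. By the pigeonhole principle, there is $E=E_n$ in the middle third of $G$ such that
\begin{equation}\label{eq:pigeon}
\|\1_{(E-\delta,E+\delta)}(H_+)m\|^2\le C_r\,\delta\,\omega(a_n)^2=o(1).
\end{equation}

\textit{Step 3.} Let $P,P_+$ be the spectral projections of $H,H_+$ below $E$. Split $P_+=\Pi_1+\Pi_2+\Pi_3$ according to the intervals $(-\infty,\alpha]$, $(\alpha,E-\delta]$ and $(E-\delta,E)$. By \eqref{eq:syl} with $X=m$ and $Y=1$,
\[
\|P^\perp\Pi_1m\|\le\|[\Pi_1,m]\|+\|P^\perp m\Pi_1\|\le C/r+o(1),
\]
where $C$ is independent of $r$ and $n$. By \eqref{eq:syl} with $X=1$ and $Y=m$, and by \eqref{eq:small}, $\|P^\perp\Pi_2m\|=o(1)$. By \eqref{eq:pigeon}, $\|\Pi_3m\|=o(1)$. Hence $\|P^\perp P_+m\|\le C/r+o(1)$. The symmetric argument above $E$ gives the same bound for $PP_+^\perp m$.

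Since $P-P_+=PP_+^\perp-P^\perp P_+$, we obtain $\|(P-P_+)m\|\le\epsi_*$ by taking first $r$ and then $n$ large. Proposition \ref{prop:loc} gives $\II(H,E)=\II(H_+,E)$.
\end{proof}

\section{About the sharpness of the conditions on $\Omega$}

In this section we prove Theorem \ref{thm:sharp}.

\subsection{The bulk operators}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. On $\ell^2(\Z^2,\C^2)$, let $h_-=\sigma_3/4$, and let $h_+$ be the Qi--Wu--Zhang model \cite{QWZ06}, with symbol
\[
h_+(k)=(1-\cos k_1+\cos k_2)\sigma_1+\sin k_2\,\sigma_2+\sin k_1\,\sigma_3 .
\]
We have $h_+(k)^2=\sin^2k_1+|1-\cos k_1+e^{ik_2}|^2\ge1$. The vector of coefficients points in the direction $(-1,0,0)$ only at $k=(0,\pi)$, and does so nondegenerately. So the Fermi projection $p$ of $h_+$ has Chern number $\pm1$. Up to sign, this number is the Fredholm index of $T_p(L)$ \cite{BES94}.

On $\ell^2(\Z^2,\C^4)$, let $\Theta(\psi_1,\psi_2)=(-\overline{\psi_2},\overline{\psi_1})$. Every operator $h\oplus\overline h$ is $\Theta$-invariant, and we set $H_\pm=h_\pm\oplus\overline{h_\pm}$. Both operators have the spectral gap $G=(-\frac14,\frac14)$. The Fermi projection of $H_-$ commutes with $L$, so $\II(H_-,0)=0$. The complex conjugate of $T_{\bar p}(L)$ is $T_p(L)^*$, so
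\[
\II(H_+,0)=\dim\ker T_p(L)+\dim\ker T_p(L)^*=1\mod2 .
\]
All our examples have the form
\begin{equation}\label{eq:ex}
H=h\oplus\overline h,\qquad h=h_\Omega\oplus\1_{\Omega^c}h_-\1_{\Omega^c},\qquad h_\Omega=\1_\Omega h_+\1_\Omega+v,
\end{equation}
where $v$ and $h_\Omega$ act on $\ell^2(\Omega\cap\Z^2,\C^2)$. Only $h_\Omega$ and its conjugate contribute spectrum in $G$.

\subsection{Squares and disks}
\begin{proof}[Proof of (a)]
Take $v=0$. Decoupling the square from its complement changes $h_+$ by an operator of rank at most $CR$. So $h_\Omega$ has at most $CR$ eigenvalues in $G$, and they leave an interval of length $c/R$ free.
\end{proof}

\begin{proof}[Proof of (d)]
Let $\Omega$ be the union of the disks with centers $a_n=(10^n,0)$ and radii $\log|a_n|$, $n\ge1$. On the $n$-th disk, let $v$ be a constant $c_n\in[0,1/|a_n|]$; this is compatible with \eqref{eq:edge}. The operator $h_\Omega$ is a direct sum of finite matrices. Choose the $c_n$ inductively so that these matrices have disjoint spectra. Then the eigenvalues of $H$ in $G$ have finite multiplicity. For $x\ne y$, $f(H)(x,y)$ vanishes unless $x,y$ lie in the same disk, and in that case $1\le C\lr{x}^2e^{-|x-y|}$. Hence \eqref{eq:mob} holds.
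\end{proof}

\subsection{Strips}
For an integer $n\ge1$, let $h_n$ be the restriction of $h_+$ to $\{|x_2|\le n\}$. After a Fourier transform in $x_1$, it becomes
\[
h_n(k)=h_n(0)+\sin k\,\sigma_3+(1-\cos k)\sigma_1,\qquad h_n(0)=\begin{pmatrix}0&\mathsf S\\ \mathsf S^*&0\end{pmatrix},\qquad|k|\le\pi,
\]
where $\mathsf S$ is the truncated shift on $\C^{2n+1}$. The kernel of $h_n(0)$ is spanned by two basis vectors $e_\uparrow,e_\downarrow$, on which $\sigma_3=1$ and $\sigma_3=-1$ respectively. They sit on opposite boundary rows. If $\Pi$ is the projection onto this kernel, then $h_n(0)^2=\Pi^\perp$. We couple the two edges by letting
\[
v_{E,t}=E\,\Pi+t\,(e_\uparrow e_\downarrow^*+e_\downarrow e_\uparrow^*)
\]
act in each column. This opens a gap at a prescribed energy.

\begin{lemma}\label{lem:strip}
If $|E|\le\frac14$ and $0<t\le\frac14$, then $\dist(E,\Spec(h_n+v_{E,t}))\ge t/2$.
\end{lemma}

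\begin{proof}
We bound the singular values of $h_n(k)+v_{E,t}-E$ from below.

Let $|k|\le\frac12$, and omit the term $(1-\cos k)\sigma_1$ at first. The remaining matrix commutes with $\Pi$. On $\ran\Pi$ its eigenvalues are $\pm b$, where $b=(t^2+\sin^2k)^{1/2}\le\frac34$. On $\ran\Pi^\perp$ they are $\pm(1+\sin^2k)^{1/2}-E$, of modulus at least $\frac34$. The omitted term has norm $1-\cos k\le|\sin k|/2\le b/2$. This leaves the lower bound $b/2\ge t/2$.

Let $|k|\ge\frac12$. With $A=1-\cos k+\mathsf S$, we have $h_n(k)^2=\sin^2k+(AA^*\oplus A^*A)$. If $|k|\le\pi/2$, this is at least $\sin^2\frac12>(\frac38)^2$. If $|k|\ge\pi/2$, the singular values of $A$ are at least $|\cos k|$, so $h_n(k)^2\ge1$. Since $\|v_{E,t}-E\|\le\frac14$, we get the lower bound $\frac18\ge t/2$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $n=R$ and $v=v_{0,t}$, with $t=e^{-2R}$. This operator couples boundary sites at distance $2R$ with amplitude $e^{-2R}$, so \eqref{eq:local} and \eqref{eq:edge} hold with an absolute $\nu$. Now apply Lemma \ref{lem:strip}.
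\end{proof}

\subsection{Horns}
A long piece of the strip of Lemma \ref{lem:strip} reflects waves with energy close to $E$. In a horn of logarithmic width, locality allows $t$ to be a small negative power of the length. There is then room for enough such mirrors to cover $G$.

\begin{proof}[Proof of (c)]
\textit{Step 1.} There are $b>0$ and arbitrarily large integers $N$ with $w(N)\le b\log N$. Choose a sequence of them with $N_{j+1}\ge4N_j$ and $N_1$ large. For each $N=N_j$, let $t=N^{-1/8}$, and choose at most $2/t$ energies $E_i\in[-\frac14,\frac14]$ such that every point of $G$ is within $t/4$ of one of them.

The monotone function $\lfloor w\rfloor$ takes at most $b\log N$ values on $[N/2,N]$. So it has a constant value $n$ on at least $N/(3b\log N)$ consecutive integers of this interval. Among the corresponding columns, choose disjoint blocks $S_i$, one for each $E_i$, each made of $\lceil N^{1/2}\rceil$ consecutive columns. This uses only $O(N^{5/8})$ columns. Let $v$ act as $v_{E_i,t}$ in each column of $S_i$. Do this for all $j$, and let $v=0$ in the remaining columns.

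The operator $v$ is supported within distance $1$ of $\p\Omega_w$. Its off-diagonal entries equal $t$ and join sites with $|x-y|=2n\le2b\log N$, so $t\le e^{-|x-y|/(16b)}$. Hence \eqref{eq:ex} is an interface system on $\Omega=\Omega_w$.

\textit{Step 2.} By the Berezanskii--Shnol theorem \cite[Chapter 7]{AW15}, the spectral measures of $h_\Omega$ are carried by the set of $\lambda$ for which $h_\Omega\psi=\lambda\psi$ has a solution $\psi\ne0$ with $\lr{x}^{-2}\psi\in\ell^2$. Fix such a pair with $\lambda\in G$. Constants may now depend on $\psi$. For large $N=N_j$, choose $i$ with $|\lambda-E_i|\le t/4$.

By Lemma \ref{lem:strip}, the operator $A=h_n+v_{E_i,t}-\lambda$ on the infinite strip satisfies $\|A^{-1}\|\le4/t$. It only couples equal or adjacent columns, with uniformly bounded coefficients. So conjugation by $e^{\pm ctx_1}$ changes it by at most $t/8$ in norm, for an absolute $c>0$. It follows that the block of $A^{-1}$ between columns $l$ and $l'$ has norm at most $8t^{-1}e^{-ct|l-l'|}$.

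The vector $A\1_{S_i}\psi$ has norm at most $CN^2$, and is supported within one column of the two ends of $S_i$. Let $l_i$ be a middle column of $S_i$. Applying $A^{-1}$, we obtain
\begin{equation}\label{eq:decay}
\|\1_{\{x_1=l_i+1\}}\psi\|\le CN^3e^{-cN^{3/8}/3}.
\end{equation}

\textit{Step 3.} Let $h^{(i)}$ be the restriction of $h_\Omega$ to $\{x_1\le l_i\}$, and $\psi_i=\1_{\{x_1\le l_i\}}\psi$. Then $\|(h^{(i)}-\lambda)\psi_i\|$ is bounded by a constant times \eqref{eq:decay}, while $\|\psi_i\|$ is bounded below as $N\to\infty$. So, for all large $j$,
\[
\dist(\lambda,\Sigma_j)\le e^{-N_j^{1/4}},\qquad\text{where}\qquad\Sigma_j=\bigcup_i\Spec(h^{(i)}).
\]
The set $\Sigma_j$ does not depend on $\lambda$ or $\psi$, and has at most $N_j^3$ elements. Thus the spectral measures of $h_\Omega$ in $G$, and hence those of $H$, are carried by
\[
\bigcup_{k\ge1}\ \bigcap_{j\ge k}\ \big\{\lambda:\ \dist(\lambda,\Sigma_j)\le e^{-N_j^{1/4}}\big\}.
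\]
Since $N_j^3e^{-\epsi N_j^{1/4}}\to0$ for every $\epsi>0$, this set has Hausdorff dimension zero.
\end{proof}

The operator $h$ in this example is itself an interface between Hall insulators with Chern numbers $\pm1$ and $0$. So large balls do not force absolutely continuous spectrum in the setting of \cite{DSZ24} either.

\end{document}
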